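\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\diamond$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{Power laws for critical droplets in two spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical droplet of a bond is the set of spins that reverses when the bond's coupling is driven through its critical value. Arguin, Newman and Stein showed that in the strongly disordered spin glass, whose coupling magnitudes cover a logarithmic range $\lambda$, this droplet is finite with probability tending to one as $\lambda\to\infty$. We prove that in every dimension $d\ge2$ its radius exceeds $r$ with probability at most $C(r^{-a}+\lambda^{-a})$, uniformly over large volumes and coupling-independent boundary conditions. For $d\ge11$ we determine the exponent: the probability is $r^{-4+o(1)}$ for $r$ up to $\lambda^{1/2-o(1)}$, and an infinite droplet has probability at most $\lambda^{-2+o(1)}$. In the highly disordered model the power laws hold on all scales.
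\end{abstract}

\maketitle

\section{Introduction and definitions}
\label{sec:intro}

How much of a spin glass ground state must be rearranged when one coupling is changed? Newman and Stein~\cite{NS01} made this question precise through the critical droplet and the flexibility of a bond. The sizes of critical droplets were later tied to the possible existence of incongruent ground states~\cite{ANS19,NS22}. Here we estimate those sizes in two models with broadly distributed couplings.

Let $\Lambda\subset\Z^d$, $d\ge2$, be a box with free, periodic, antiperiodic or fixed boundary conditions, {\it always chosen independently of the couplings}. Writing $\sigma_f=\sigma_u\sigma_v$ for a bond $f=\{u,v\}$, we consider the Edwards--Anderson Hamiltonian
\begin{equation}
\label{eq:H}
H(\sigma)=-\sum_f J_f\sigma_f,\qquad J_f=\epsilon_f e^{-\lambda K_f}.
\end{equation}
The signs $\epsilon_f$ are fair, the labels $K_f$ are uniform on $[0,1]$, and all are independent. With $\lambda$ fixed, this is the {\it strongly disordered model\/} of~\cite{ANS21}. With $\lambda$ growing rapidly with the volume, it is the {\it highly disordered model\/} of~\cite{NS94,NS96}. For fixed boundary conditions we merge the boundary into one site and absorb the boundary spins into the signs of the adjacent couplings. In every case, $H$ is then defined on a finite connected graph and is invariant under a global spin flip.

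Fix a bond $b=\{x,y\}$ with $x$ the origin. Let $\sigma^\pm$ be the a.s.\ unique minimizer of $H$ subject to $\sigma_x=1$ and $\sigma_y=\pm1$. Neither configuration depends on $J_b$, and the ground state pair passes from one to the other at a single critical value of $J_b$. Distances are taken in the sup norm, and $B_r=[-r,r]^d\cap\Z^d$.

\begin{df}
Let $D_x\ni x$ be the set of sites where $\sigma^+$ and $\sigma^-$ agree, and $D_y\ni y$ the set where they differ. The bonds joining these sets form the critical droplet boundary of $b$. The radius of the critical droplet is
\[
\rho=\inf\{r:\ D_x\subset B_r\ \text{ or }\ D_y\subset B_r\}.
\]
\end{df}

By an infinite-volume limit we mean a limit of the joint law of $(J,\sigma^+,\sigma^-)$ along boxes exhausting $\Z^d$. This is how the excitation metastate defines critical droplets on $\Z^d$~\cite{NS01,ANS19}, and the droplet is infinite when $\rho=\infty$. The sets $D_x$ and $D_y$ are connected (Lemma~\ref{lem:split}), so the event $\{\rho>r\}$ is decided by the spins in $B_{r+1}$. Bounds on its probability therefore pass to every such limit.

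The closest earlier work is that of Arguin, Newman and Stein~\cite{ANS21}. They assumed that critical percolation has no infinite cluster, and used Alexander's theorem on the minimal spanning forest~\cite{Ale95}. Under that assumption they showed that critical droplets are finite in the highly disordered model, and finite with probability tending to one as $\lambda\to\infty$ in the strongly disordered model. The assumption has since been proved in all dimensions (see~\cite{KN24,WY26} and references there), but the droplet size distribution was left open. A bound of order $1/\lambda$ on the probability of an infinite droplet is mentioned at the end of~\cite{ANS21}. The estimate derived there, however, is $o_L(1)+CL^{2d}/\lambda$ for an auxiliary length $L$ that must tend to infinity, and this does not give that order.

In other directions, Chatterjee~\cite{Cha} proved that for Gaussian couplings the mean droplet volume diverges with the system size. Newman and Stein~\cite{NS22,NS26} have studied the instability associated with droplets whose boundaries have positive density. These results do not bound $\PP(\rho>r)$ from above.

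We prove in Sect.~\ref{sec:sd} that
\[
\PP(\rho>r)\le C\,(r^{-a}+\lambda^{-a})\qquad\text{for all }d\ge2,
\]
with $a=a(d)>0$, and that
\[
\PP(\rho>r)\le C\Big(\frac{(\log r)^C}{r^4}+\frac{(\log\lambda)^{18}}{\lambda^2}\Big)\qquad\text{for }d\ge11 .
\]
The second bound is sharp, up to logarithms, whenever $\lambda\ge r^2(\log r)^4$. Sect.~\ref{sec:hd} gives the consequences for the highly disordered model.

The argument of~\cite{ANS21} needs a cube in which no two couplings are comparable, and it freezes the spins around that cube. We work in much larger cubes, containing many comparable couplings, and leave the exterior free to respond. A lower bound on flexibilities shows that certain pieces of a droplet are unions of percolation clusters, up to a shift of order $(\log\lambda)/\lambda$ in the percolation parameter. We then confine the droplet by raising that parameter in steps from just above its critical value to one.

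Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

\section{The associated percolation model}
\label{sec:perc}

\subsection{Definition and properties}

Call a bond of $\Z^d$ {\it $p$-open\/} if $K_f\le p$, and {\it $p$-closed\/} otherwise. This realizes Bernoulli bond percolation $\PP_p$ for all $p$ at once. Let $\cC$ be the cluster of the origin, $\theta(p)=\PP_p(|\cC|=\infty)$, and $p_c\le1/2$ the critical point. For $p>p_c$, let $I_p$ be the unique infinite $p$-open cluster. We write $\partial B_n=B_n\setminus B_{n-1}$. For a set $S$, the sum $\sum_{uu'}$ runs over bonds with $u\in S$ and $u'\notin S$.

Besides Russo's formula and the BK and tree-graph inequalities~\cite{Gri99,AN84}, we use the following results.

\begin{itemize}
\item[(P1)] There is $\eta\in(0,1]$ with $\PP_{p_c}(0\lra\partial B_n)\le Cn^{-\eta}$. This is classical for $d=2$~\cite{Gri99} and follows from~\cite{KN11,FH17} for $d\ge11$. For $3\le d\le10$ it is proved in the recent preprint~\cite{OA26}.
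\item[(P2)] For finite $S$ and $v\in S$, $\sum_{uu'}\PP_{p_c}(v\lra u\text{ in }S)\ge1$~\cite{DT16}.
\item[(P3)] There is $\alpha\in(0,1)$ such that, for all large $n$ and all $p$, the following has $\PP_p$-probability at most $n^{-\alpha}$: two distinct clusters of the configuration restricted to $B_n$ each meet both $B_{n^\alpha}$ and $\partial B_n$~\cite{Cerf15}, \cite[Proposition 1]{DKT21}.
\item[(P4)] For $d\ge11$, $\PP_{p_c}(u\lra v)\le C(1+|u-v|)^{2-d}$~\cite{Hara08,FH17}. Also $\PP_{p_c+\delta}(|\cC|\ge k)\le C(\delta+k^{-1/2})$ for $\delta\ge0$~\cite{BA91,Hut22}, and in particular $\theta(p_c+\delta)\le C\delta$.
\item[(P5)] Let $d\ge11$, $p=p_c$, and condition on $0\lra\partial B_n$. The shortest open path from $0$ to $\partial B_n$ has length at least $un^2$ with probability at most $e^{-cu}$. If $u>n^{-3}(\log n)^{2d}$, the cluster of $0$ within $B_n$ has at most $un^4$ sites with probability at most $\exp(-cu^{-1/3})$~\cite[Theorems 3 and 4]{CHS23}.
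\end{itemize}

We also need two elementary facts. First, given $I_p$, the labels of the bonds with no endpoint in $I_p$ are uniform on $[0,1]$, those of the bonds with exactly one endpoint in $I_p$ are uniform on $(p,1]$, and all of these are independent. This is immediate for the cluster of the boundary of a finite box, and it follows for $I_p$ by letting the box grow.

Second, suppose we explore a cluster in a subgraph of $\Z^d$ by examining, one at a time, the bonds touching the sites found so far. We stop when $n$ sites have been found or no bonds remain, so at most $2dn$ bonds are examined. If an event $\mathcal A$ is decided by this exploration, then
\begin{equation}
\label{eq:change}
\PP_{q'}(\mathcal A)\le e^{dn\Gamma(q,q')}\,\PP_q(\mathcal A)^{1/2},\qquad \Gamma(q,q')=\frac{(q'-q)^2}{q(1-q)} .
\end{equation}
Indeed, the likelihood ratio of each examined bond has conditional second moment $1+\Gamma(q,q')$ under $\PP_q$, and Cauchy--Schwarz applies. Taking $q=p_c$ and $n=\lceil\delta^{-2}\rceil$ and using (P1), we get, as in Newman's inequality~\cite{New87},
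\begin{equation}
\label{eq:theta}
\theta(p_c+\delta)\le C\,\PP_{p_c}(|\cC|\ge n)^{1/2}\le C\delta^{c}.
\end{equation}

\subsection{Finite clusters above the critical point}

We need to control finite clusters at all parameters above $p_c$, including those close to it. The general strategy is known: a set that is likely to be connected to infinity is unlikely to be a finite cluster~\cite{Pete08,Hut23,DERST}. The next two lemmas implement it with the differential inequality of~\cite{DT16} and a tightness argument of the kind used in~\cite{Hut21}. The radius of slightly supercritical finite clusters for $d\ge12$ is studied in~\cite{SS26}. We need their volume as well, and we do not use that work.

For a finite nonempty set $A$, let $M(A)$ be the least integer $M\ge1$ such that
\[
\PP_{p_c}(\text{some cluster contains at least $M$ sites of $A$})\le 1/2 .
\]

\begin{lem}
\label{lem:cap}
For $p\ge p_c$, $\ \PP_p(A\not\lra\infty)\le\exp\big(-(p-p_c)|A|/(4dM(A))\big)$.
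\end{lem}

\begin{proof}
Write $M=M(A)$ and let $S\supset A$ be finite. For $u\in S$, let $N_u$ count the sites of $A$ joined to $u$ in $S$ by $p_c$-open paths.

Suppose $N_u>2dMk$, and root a spanning tree of the cluster of $u$ in $S$ at $u$. Choose a site farthest from the root whose subtree contains at least $M$ sites of $A$. That subtree contains at most $2dM$ of them. We can remove $k$ such subtrees in succession and still leave $u$ connected to $A$. By the BK inequality,
\[
\PP(N_u>2dMk)\le2^{-k}\,\PP(N_u\ge1),
\]
so $\EE N_u\le4dM\,\PP(N_u\ge1)$. Summing (P2) over $v\in A$ gives, for $p\ge p_c$,
\[
\sum_{uu'}\PP_p(u\lra A\text{ in }S)\ \ge\ \frac1{4dM}\sum_{uu'}\EE N_u\ \ge\ \frac{|A|}{4dM}.
\]
Take $n$ large, and let $\mathcal S$ be the set of sites of $B_n$ not connected to $\partial B_n$. The event $\{\mathcal S=S\}$ is independent of the bonds inside $S$. Russo's formula therefore gives
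\[
\frac{d}{dp}\PP_p(A\lra\partial B_n)=\frac1{1-p}\sum_{S\supset A}\PP_p(\mathcal S=S)\sum_{uu'}\PP_p(u\lra A\text{ in }S)\ge\frac{|A|}{4dM}\,\PP_p(A\not\lra\partial B_n).
\]
Integrate from $p_c$ and let $n\to\infty$.
\end{proof}

\begin{lem}
\label{lem:repel}
Let $q=p_c+\delta<1$ and $\delta,u>0$. The $\PP_q$-probability that $\cC$ is finite and contains a nonempty set $A'$ with $|A'|\ge uM(A')$ is at most $2e^{-c\delta^2u}$.
\end{lem}

\begin{proof}
Put $p=p_c+\delta/2\le3/4$ and $h=\delta u/(8d)$, and let $\cC$ be the $q$-cluster of the origin. For finite $A$, let $T(A)$ count the bonds leaving $A$ whose outer endpoint is joined to infinity by a $p$-open path avoiding $A$. Then $T(A)$ is independent of $\{\cC=A\}$, and $\EE(1-p)^{T(A)}=\PP_p(A\not\lra\infty)$. If $A$ contains a set $A'$ as in the statement, Lemma~\ref{lem:cap} and Markov's inequality give
\[
\PP(T(A)<h/3)\le4^{h/3}e^{-h}\le e^{-h/2}.
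\]
Summing over the possible values $A$ of $\cC$, the event in the statement occurs together with $T(\cC)<h/3$ with probability at most $e^{-h/2}$.

When $\cC$ is finite, $T(\cC)$ is the number of bonds between $\cC$ and $I_p$. Condition on $I_p$ and on the $q$-cluster of the origin in $\Z^d\setminus I_p$. For $\cC$ to be finite, it must equal this cluster, and every bond from it to $I_p$ must be $q$-closed. These bonds are $q$-closed independently, each with probability $(1-q)/(1-p)\le e^{-\delta/2}$. Hence $\PP(|\cC|<\infty,\ T(\cC)\ge h/3)\le e^{-\delta h/6}$.
\end{proof}

Let $\zeta=\eta/(2d)$. By (P1), $\sum_{v,v'\in A}\PP_{p_c}(v\lra v')\le C|A|^{2-2\zeta}$, so Markov's inequality gives
\begin{equation}
\label{eq:M}
M(A)\le C|A|^{1-\zeta}.
\end{equation}
Lemma~\ref{lem:repel} then yields, in every dimension,
\begin{equation}
\label{eq:tail}
\PP_{p_c+\delta}(n\le|\cC|<\infty)\le2\exp(-c\delta^2n^\zeta).
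\end{equation}
In high dimensions we use instead a version for general sets of Aizenman's bound for boxes~\cite{Aiz97}.

\begin{lem}
\label{lem:tree}
Let $d\ge11$ and $g(A)=\sup_z\sum_{v\in A}(1+|z-v|)^{4-d}$. Then
\[
\PP_{p_c}(|\cC\cap A|\ge k)\le2e^{-ck/g(A)},\qquad M(A)\le Cg(A)\log(4|A|).
\]
In particular, $g(A)\le C\ell^4$ when $A$ is a box of radius $\ell\ge1$.
\end{lem}

\begin{proof}
Put $G(u,v)=(1+|u-v|)^{2-d}$, $g=g(A)$ and $h(u)=\sum_{v\in A}G(u,v)\le g$. The standard convolution bound gives $\sum_zG(u,z)h(z)\le Cg$. The triangle inequality gives
\[
G(u,z)G(z,v)\le CG(u,v)\,[G(u,z)+G(z,v)].
\]
Multiplying by $h(z)$ and summing over $z\in\Z^d$ and $v\in A$, we obtain
\[
\sum_zG(u,z)h(z)^2\le Cg\,h(u).
\]
By (P4) and induction, a binary tree diagram with root $u$ and $j$ leaves summed over $A$ is at most $C(Cg)^{j-1}h(u)$. There are $(2j-3)!!$ such diagrams, so the tree-graph inequality gives $\EE_{p_c}|\cC\cap A|^j\le j!\,(Cg)^j$. This implies the first bound. A union bound over the sites of $A$ gives the second, and the estimate for boxes is a direct summation.
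\end{proof}

From now on $t$ is a large parameter, and we treat two cases in parallel.
\begin{itemize}
\item[(A)] $d\ge2$ and $\delta\ge t^{-\zeta/8}$. Put $n(\delta)=\ell(\delta)=\lceil t^{1/2}\rceil$.
\item[(B)] $d\ge11$ and $\delta\ge1/t$. Put $n(\delta)=\lceil\delta^{-2}\log^7t\rceil$ and $\ell(\delta)=\lceil\delta^{-1/2}\log^{d+8}t\rceil$.
\end{itemize}
The cluster of a site $v$ is called {\it $\delta$-large\/} if it has at least $n(\delta)$ sites or contains a site at distance at least $\ell(\delta)$ from $v$.

\begin{prop}
\label{prop:finite}
In either case, for $t\ge C$ and $q=p_c+\delta<1$,
\[
\PP_q(\cC\text{ is finite and $\delta$-large})\le e^{-c\log^2t}.
\]
\end{prop}

\begin{proof}
Case (A) follows from~\eqref{eq:tail}. In case (B), write $n=n(\delta)$ and $\ell=\ell(\delta)$. Using~\eqref{eq:change} to pass from $q$ to $p_c$ costs a factor of at most $\exp(C\log^7t)$.

Let $\mu=C_1\log^7t$. Call a set {\it sparse\/} if every box of integer radius $k\ge1$ contains at most $\mu k^4$ of its sites. On $\{|\cC|\ge n\}$, let $\cC_n$ consist of the first $n$ sites explored. To decide whether $\cC_n$ is sparse, it suffices to test boxes with center in $B_{2n}$ and radius at most $n$. Lemma~\ref{lem:tree} and~\eqref{eq:change} give
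\[
\PP_q(|\cC|\ge n,\ \cC_n\text{ is not sparse})\le(Cn)^{d+1}\exp(C\log^7t-c\mu)\le e^{-\log^7t},
\]
provided $C_1$ is large. If $\cC_n$ is sparse, a sum over dyadic distances gives
\[
g(\cC_n)\le C\sum_{k=1,2,4,\dots}\min(k^4,\mu k^{8-d})\le C\mu^{4/(d-4)}\le C\log^4t .
\]
Thus $M(\cC_n)\le C\log^5t$, and Lemma~\ref{lem:repel} applies with $u=c\delta^{-2}\log^2t$. This proves $\PP_q(n\le|\cC|<\infty)\le Ce^{-c\log^2t}$.

Now take $u=\log^{-24}t$ in the second part of (P5). For large $t$ we have $u\ell^4\ge n$ and $u>\ell^{-3}(\log\ell)^{2d}$. Therefore
\[
\PP_q(|\cC|<n,\ 0\lra\partial B_\ell)\le\exp(C\log^7t-c\log^8t),
\]
which completes the proof.
\end{proof}

\section{The strongly disordered model}
\label{sec:sd}

\subsection{Flexibilities and droplet geometry}

Let $R\ge2$ be an integer with $B_{R+2}\subset\Lambda$, and set
\begin{equation}
\label{eq:s}
\kappa=R^{-d-2},\qquad s=\frac1\lambda\log\frac{2d|B_R|}{\kappa}\le\frac{C\log R}{\lambda}.
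\end{equation}
For a bond $f\ne b$ in $B_R$, define its flexibility in $\sigma^\pm$, with the state of $b$ held fixed, by
\[
F^\pm_f=\min\{H(\sigma)-H(\sigma^\pm):\ \sigma_b=\pm1,\ \sigma_f\ne\sigma^\pm_f\}.
\]
Let $\cN$ be the event that $F_f^+$ and $F_f^-$ both exceed $2\kappa|J_f|$ for every such $f$. The first lemma quantifies the observation of~\cite{NS01} that a critical value is independent of the coupling it belongs to.

\begin{lem}
\label{lem:flex}
For $\lambda\ge1$, $\ \PP(\cN^c)\le CR^{-2}$.
\end{lem}

\begin{proof}
Minimizing separately over $\sigma_f=1$ and $\sigma_f=-1$ shows that $F_f^\pm=2|J_f-j^\pm|$, where $j^\pm$ does not depend on $J_f$. If $|J_f-j^\pm|\le\kappa|J_f|$, then
\[
\frac{|j^\pm|}{1+\kappa}\le|J_f|\le\frac{|j^\pm|}{1-\kappa}.
\]
Given the other couplings, this confines $K_f$ to an interval of length at most $3\kappa/\lambda$. Sum over $f$ and the two signs.
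\end{proof}

Say that a set $W$ is {\it $p$-saturated\/} if no $p$-open bond of $B_R$ has exactly one endpoint in $W$. A $p$-open path in $B_R$ then lies entirely inside or entirely outside $W$.

\begin{lem}
\label{lem:split}
Let $z\in\{x,y\}$. Almost surely $D_z$ is connected, and the following holds on $\cN$. Suppose $D_z$ is the disjoint union of $U$ and $W$, where $z\in U$, one of the two sets lies in $B_{R-1}$, and all bonds between them are $p$-closed. Then $W$ is $(p-s)$-saturated.
\end{lem}

\begin{proof}
Consider any partition $D_z=U\cup W$ with $z\in U$ and $W\neq\emptyset$. Since $W$ contains neither $x$ nor $y$, it can be flipped in $\sigma^+$ and in $\sigma^-$ without violating the constraint at $b$. Let $\Delta^+$ and $\Delta^-$ be the two energy costs, both strictly positive.

On bonds from $W$ to the complement of $D_z$ we have $\sigma_g^+=-\sigma_g^-$, so these bonds cancel in $\Delta^++\Delta^-$. On the set $E$ of bonds from $W$ to $U$ we have $\sigma^+_g=\sigma^-_g$. Hence
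\[
\Delta^++\Delta^-=4\sum_{g\in E}J_g\sigma_g^+ .
\]
In particular $E\neq\emptyset$, which proves that $D_z$ is connected.

Under the remaining hypotheses, the right side is at most $8d|B_R|e^{-\lambda p}$. If a bond $f$ of $B_R$ has exactly one endpoint in $W$, then $\Delta^\pm\ge F^\pm_f>2\kappa|J_f|$. Thus $\kappa e^{-\lambda K_f}<2d|B_R|e^{-\lambda p}$, that is, $K_f>p-s$.
\end{proof}

Let $U_z(p)$ be the set of sites joined to $z$ by $p$-open paths within $D_z$, and let $W_z(p)=D_z\setminus U_z(p)$. Lemma~\ref{lem:split} shows that on $\cN$,
\begin{equation}
\label{eq:sat}
U_z(p)\subset B_{R-1}\quad\Longrightarrow\quad W_z(p)\text{ is $(p-s)$-saturated.}
\end{equation}
Repeated use of this implication turns properties of the percolation model into a bound on $\rho$.

\begin{prop}
\label{prop:confine}
Let $m\ge2$ and $p_c<p_0<\dots<p_m=1$, with $p_{j+1}-p_j\ge s$ for $j\le m-2$. Let $r_0,\ell_0,\dots,\ell_{m-2}$ and $N$ be positive integers, put $r_{j+1}=r_j+\ell_j$, and assume $r_{m-1}<N<R$. Write $V_j=I_{p_j}\cap B_N$. Suppose that $\cN$ occurs and that
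\begin{itemize}
\item[(i)] there are no two disjoint $p_1$-open paths, one from $x$ and one from $y$, that both leave $B_{r_0}$;
\item[(ii)] $V_0\ne\emptyset$, and for each $j\le m-2$ any two sites of $V_j$ are joined by a $p_j$-open path in $B_R$;
\item[(iii)] for each $j\le m-2$, no $p_{j+2}$-open path in $B_N\setminus V_j$ has endpoints at distance $\ell_j$ or more.
\end{itemize}
Then $\rho\le r_{m-1}$.
\end{prop}

\begin{proof}
The sets $U_x(p_1)$ and $U_y(p_1)$ are disjoint. By (i), one of them, say $U_z(p_1)$, lies in $B_{r_0}$. By~\eqref{eq:sat} and (ii), $W_z(p_1)$ either contains $V_0$ or is disjoint from it. In the first case, the side opposite to $D_z$ is disjoint from $V_0$. In the second, $D_z\cap V_0\subset B_{r_0}$. Either way there is $w\in\{x,y\}$ for which
\begin{equation}
\label{eq:ind}
D_w\cap V_j\subset B_{r_j}
\end{equation}
holds with $j=0$. Since $I_{p_0}$ is infinite and meets $B_N$, it contains a site $o\in\partial B_N$. By~\eqref{eq:ind}, $o\notin D_w$.

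Assume~\eqref{eq:ind} for some $j\le m-2$. Suppose a $p_{j+2}$-open path in $D_w$ from $w$ left $B_{r_{j+1}}$. Stop it at its first site outside that box, and keep the part after its last visit to $B_{r_j}$. This part avoids $V_j$ and contradicts (iii). Hence
\[
U_w(p_{j+2})\subset B_{r_{j+1}}.
\]
If $j=m-2$ we are done, because $U_w(1)=D_w$ by connectedness.

Otherwise $W_w(p_{j+2})$ is $p_{j+1}$-saturated, by~\eqref{eq:sat}. It does not contain $o\in V_{j+1}$, so by (ii) it is disjoint from $V_{j+1}$. Therefore $D_w\cap V_{j+1}\subset U_w(p_{j+2})$, which gives~\eqref{eq:ind} for $j+1$.
\end{proof}

\subsection{Ground state stability in the strongly disordered model}

We can now prove the main result.

\begin{thm}
\label{thm:upper}
For every $d\ge2$ there are $a>0$ and $C<\infty$ with the following property. For all $\lambda\ge3$ and $r\ge3$, every box $\Lambda\supset B_{r^C}$, and every boundary condition as in Sect.~\ref{sec:intro},
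\begin{equation}
\label{eq:upA}
\PP(\rho>r)\le C\,(r^{-a}+\lambda^{-a}).
\end{equation}
If $d\ge11$, then also
\begin{equation}
\label{eq:upB}
\PP(\rho>r)\le C\Big(\frac{(\log r)^C}{r^4}+\frac{(\log\lambda)^{18}}{\lambda^2}\Big).
\end{equation}
Consequently, in every infinite-volume limit, the critical droplet of a given bond is infinite with probability at most $C\lambda^{-a}$, and at most $C\lambda^{-2}(\log\lambda)^{18}$ when $d\ge11$.
\end{thm}

\noindent{\it Remark.} For $d\ge11$, this establishes the order $1/\lambda$ mentioned in~\cite{ANS21} and improves it by almost a full power of $\lambda$. For $3\le d\le10$, our results rely on the preprint~\cite{OA26}, through (P1) only.

\begin{proof}
Let $t\le\lambda$ be large. We apply Proposition~\ref{prop:confine} with
\[
N=\lceil t^{2/\zeta}\rceil,\qquad R=\lceil(Nt^3)^{1/\alpha}\rceil ,
\]
so that $s\le Ct^{-1}\log t$. In the two cases of Proposition~\ref{prop:finite}, choose
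\[
\text{(A)}\quad\gamma=t^{-1/2},\ \ \delta_0=t^{-\zeta/8};\qquad\qquad
\text{(B)}\quad\gamma=\log^{-7}t,\ \ \delta_0=t^{-1}\log^9t .
\]
Put $\delta_j=(1+\gamma)^j\delta_0$ and $p_j=\min(1,p_c+\delta_j)$, and let $m$ be the first index with $p_m=1$. Then $m\le C\gamma^{-1}\log t\le t$. Also $\gamma\delta_0\ge s$, so the levels are spaced as required.

Take $\ell_j=\ell(\delta_j)$ and $r_0=\ell(\delta_1)$. Summing these lengths gives
\begin{equation}
\label{eq:radius}
r_{m-1}\le Ct\log t<t^2\ \text{ in case (A)},\qquad r_{m-1}\le t^{1/2}\log^{d+11}t\ \text{ in case (B)}.
\end{equation}
In both cases $r_{m-1}<N$. We estimate the probability that each hypothesis fails.

The event $\cN$ fails with probability at most $Ct^{-2}$, by Lemma~\ref{lem:flex}. By the BK inequality and Proposition~\ref{prop:finite}, (i) fails with probability at most
\[
\PP_{p_1}(0\lra\partial B_{r_0})^2\le\big(\theta(p_1)+e^{-c\log^2t}\big)^2 .
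\]
By Lemma~\ref{lem:cap} and~\eqref{eq:M}, $V_0$ is empty with probability at most $\exp(-c\delta_0|B_N|^\zeta)\le e^{-ct}$. By (P3), the rest of (ii) fails with probability at most $mR^{-\alpha}\le t^{-2}$.

For (iii), fix $j\le m-2$ and note that $p_{j+2}-p_j\le3\gamma\delta_j$. If $p_j\le3/4$, then $\Gamma(p_j,p_{j+2})\le C\gamma^2\delta_j^2$. If $p_j>3/4$, then $\delta_j\ge1/4$ and
\[
\Gamma(p_j,p_{j+2})\le(p_{j+2}-p_j)/p_j\le C\gamma\delta_j^2 .
\]
In both cases (A) and (B), it follows that $n(\delta_j)\,\Gamma(p_j,p_{j+2})\le C$.

If (iii) fails at level $j$, some $v\in B_N\setminus I_{p_j}$ has a $\delta_j$-large $p_{j+2}$-cluster in the graph $\Z^d\setminus I_{p_j}$. Given $I_{p_j}$, the labels in that graph are independent and uniform, so~\eqref{eq:change} allows us to replace $p_{j+2}$ by $p_j$. At level $p_j$, the cluster of $v$ in that graph is its cluster in $\Z^d$, and it is finite. Average over $I_{p_j}$ using Jensen's inequality, and apply Proposition~\ref{prop:finite}. This shows that (iii) fails with probability at most $Cm|B_N|e^{-c\log^2t}\le t^{-2}$.

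Altogether,
\[
\PP(\rho>r_{m-1})\le C\theta(p_1)^2+Ct^{-2}.
\]
In case (A) the right side is at most $Ct^{-c}$, by~\eqref{eq:theta}. Taking $t=\min(\lambda,r^{1/2})$ in~\eqref{eq:radius} gives~\eqref{eq:upA}. In case (B) it is at most $Ct^{-2}\log^{18}t$, by (P4). Taking
\[
t=\min\big(\lambda,\ r^2(2\log r)^{-2d-22}\big)
\]
gives~\eqref{eq:upB}. In both cases $R+2\le r^C$. If the chosen $t$ is not large, the bounds hold after increasing $C$. For the last assertion, pass to the infinite-volume limit and then let $r\to\infty$.
\end{proof}

The next theorem shows that the decay is no faster than a power, and that the exponent in~\eqref{eq:upB} is exact.

\begin{thm}
\label{thm:lower}
Let $r\ge C$ and $\Lambda\supset B_{r^C}$, with any boundary condition as in Sect.~\ref{sec:intro}. For every $d\ge2$ and $\lambda\ge r^{d+1}$, $\ \PP(\rho>r)\ge r^{-C}$. For $d\ge11$ and $\lambda\ge r^2\log^4r$,
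\[
\PP(\rho>r)\ge\frac{c}{r^4\log^{11}r}.
\]
\end{thm}

\begin{proof}
We begin with a sufficient condition for $\rho>r$. Suppose that $\cN$ occurs and that the $p$-cluster $A$ of $x$ lies in $B_{R-1}$ and does not contain $y$. Suppose also that $x$ and $y$ are each joined to the complement of $B_r$ by a $(p-s)$-open path in $B_R$.

Since $U_x(p)\subset A$, the set $W_x(p)$ is $(p-s)$-saturated. The path from $y$ avoids both $A$ and $W_x(p)$, so it lies in $D_y$. Lemma~\ref{lem:split}, applied with $W=D_y\cap A$, shows that $D_y\cap A$ is also $(p-s)$-saturated. The path from $x$ lies in $A$ and starts outside $D_y\cap A$, so it lies in $D_x$. Hence $\rho>r$.

To find such configurations, let $p=p_c+\delta$ with $\theta(p)\le1/2$. Condition on the set of sites of $B_n$ not connected to $\partial B_n$, as in Lemma~\ref{lem:cap}, and apply (P2). Then let $n\to\infty$, using~\eqref{eq:tail} for dominated convergence. This gives
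\[
\EE_p\big[\#\{\text{bonds between $\cC$ and $I_p$}\};\ |\cC|<\infty\big]\ge1-\theta(p)\ge1/2.
\]
Translate each counted bond so that its endpoint in $\cC$ is the origin. By lattice symmetry, the inequality becomes
\begin{equation}
\label{eq:mass}
\EE_p\big[|\cC|;\ |\cC|<\infty,\ y\in I_p\big]\ge1/(4d).
\end{equation}
Given a finite $\cC$, the probability that $y\in I_p$ is at most $\theta(p)$. Suppose we choose $n_1<n_2$ so that
\begin{equation}
\label{eq:two}
\theta(p)\,\EE_p[|\cC|;\,|\cC|<n_1]\le\frac1{16d},\qquad \EE_p[|\cC|;\,n_2<|\cC|<\infty]\le\frac1{16d}.
\end{equation}
Then~\eqref{eq:mass} shows that the event
\[
\mathcal T=\{n_1\le|\cC|\le n_2,\ y\in I_p\}
\]
has probability at least $1/(8dn_2)$.

For general $d$, take $n_1=|B_{r+2}|+1$, $\delta=r^{-C_1}$ with $C_1$ large, and $n_2=\lceil\delta^{-3/\zeta}\rceil$. Then~\eqref{eq:two} follows from~\eqref{eq:theta} and~\eqref{eq:tail}. On $\mathcal T$, each $v\in\{x,y\}$ is joined to $v+\partial B_{r+2}$ by a $p$-open path in $v+B_{r+2}$ of length at most $k=|B_{r+2}|$.

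For $d\ge11$, take $\delta=(r\log r)^{-2}$ and $n_1=\lfloor\varepsilon\delta^{-2}\rfloor$, with $\varepsilon=\varepsilon(d)$ small. Let $n_2=n(\delta)$ be as in case (B) with $t=r^3$, so that $n_2\le Cr^4\log^{11}r$. By (P4), the first quantity in~\eqref{eq:two} is at most $C\sqrt\varepsilon$. The second tends to zero as $r\to\infty$: use Proposition~\ref{prop:finite} for sizes up to $\delta^{-3/\zeta}$, and~\eqref{eq:tail} for larger sizes.

Still for $d\ge11$, put $k=r^2\log^2r$. Call $v\in\{x,y\}$ {\it bad\/} if its cluster within $v+B_{r+2}$ has at least $n_1$ sites, or reaches the boundary of that box only by paths longer than $k$. This event is decided by an exploration stopped at $n_1$ sites. By~\eqref{eq:change}, Lemma~\ref{lem:tree} and the first part of (P5), its probability is at most $Ce^{-c\log^2r}=o(1/n_2)$. If $\mathcal T$ occurs and neither site is bad, both sites again reach the boundaries of their boxes by paths of length at most $k$.

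In either case, then, $\mathcal T$ and two such paths are present with probability at least $c/n_2$. Set $R=n_2+r+4$, so that $s\le C\lambda^{-1}\log r$. Given the $p$-open configuration, both paths are $(p-s)$-open with probability at least $1-2ks/p_c$. Our assumptions on $\lambda$ make this at least $1/2$ for large $r$. The sufficient condition and Lemma~\ref{lem:flex} now give
\[
\PP(\rho>r)\ge c/n_2-CR^{-2}\ge c/(2n_2),
\]
which proves both bounds.
\end{proof}

\section{The highly disordered model}
\label{sec:hd}

In the highly disordered model, the couplings in $B_L$ are given by~\eqref{eq:H} with $\lambda=\lambda^{(L)}\to\infty$, up to a common positive factor that does not affect $\sigma^\pm$. Since our estimates are uniform in $\lambda$ and in the volume, they also describe the droplet size distribution in this model.

\begin{thm}
\label{thm:hd}
In every infinite-volume limit of the highly disordered model, for $d\ge2$ and $r\ge C$,
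\[
r^{-C}\le\PP(\rho>r)\le Cr^{-a}.
\]
For $d\ge11$,
\[
\frac{c}{r^4\log^{11}r}\le\PP(\rho>r)\le\frac{C(\log r)^C}{r^4}.
\]
In particular, for $d\ge11$ the moment $\EE\rho^k$ is finite when $0<k<4$ and infinite when $k>4$.
\end{thm}

\begin{proof}
For fixed $r$, Theorems~\ref{thm:upper} and~\ref{thm:lower} apply with $\lambda=\lambda^{(L)}$ once $L$ is large. The terms involving $\lambda$ vanish as $L\to\infty$.
\end{proof}

We have not settled the question raised in~\cite{ANS21} of whether every critical droplet of the strongly disordered model is finite at a fixed $\lambda$. Nor do our estimates cover ground states selected by coupling-dependent boundary conditions, for which the proof of Lemma~\ref{lem:flex} does not apply. For $d\ge11$, the two theorems of Sect.~\ref{sec:sd} do locate what remains of the first question. A droplet reaches radius $\lambda^{1/2}(\log\lambda)^{-2}$ with probability $\lambda^{-2+o(1)}$. Any improvement of the exponent $2$ must therefore show that most droplets reaching this scale close at a larger one.

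\begin{thebibliography}{99}

\bibitem{Aiz97} M.~Aizenman, On the number of incipient spanning clusters, {\it Nucl. Phys. B\/} 485 (1997).

\bibitem{AN84} M.~Aizenman and C.M.~Newman, Tree graph inequalities and critical behavior in percolation models, {\it J. Stat. Phys.\/} 36 (1984).

\bibitem{Ale95} K.S.~Alexander, Percolation and minimal spanning forests in infinite graphs, {\it Ann. Probab.\/} 23 (1995).

\bibitem{ANS19} L.-P.~Arguin, C.M.~Newman and D.L.~Stein, A relation between disorder chaos and incongruent states in spin glasses on $\Z^d$, {\it Commun. Math. Phys.\/} 367 (2019).

\bibitem{ANS21} L.-P.~Arguin, C.M.~Newman and D.L.~Stein, Ground state stability in two spin glass models, arXiv:2001.06527.

\bibitem{BA91} D.J.~Barsky and M.~Aizenman, Percolation critical exponents under the triangle condition, {\it Ann. Probab.\/} 19 (1991).

\bibitem{Cerf15} R.~Cerf, A lower bound on the two-arms exponent for critical percolation on the lattice, {\it Ann. Probab.\/} 43 (2015).

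\bibitem{CHS23} Shirshendu Chatterjee, J.~Hanson and P.~Sosoe, Subcritical connectivity and some exact tail exponents in high dimensional percolation, {\it Commun. Math. Phys.\/} (2023), arXiv:2107.14347.

\bibitem{Cha} Sourav Chatterjee, Spin glass phase at zero temperature in the Edwards--Anderson model, arXiv:2301.04112.

\bibitem{DERST} S.~Diskin, P.~Easo, R.R.~Radhakrishnan, B.~Sudakov and V.~Tassion, Supercritical sharpness of percolation, preprint (2026).

\bibitem{DKT21} H.~Duminil-Copin, G.~Kozma and V.~Tassion, Upper bounds on the percolation correlation length, in {\it In and Out of Equilibrium 3\/} (2021), arXiv:1902.03207.

\bibitem{DT16} H.~Duminil-Copin and V.~Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, {\it Commun. Math. Phys.\/} 343 (2016).

\bibitem{FH17} R.~Fitzner and R.~van der Hofstad, Mean-field behavior for nearest-neighbor percolation in $d>10$, {\it Electron. J. Probab.\/} 22 (2017).

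\bibitem{Gri99} G.~Grimmett, {\it Percolation}, 2nd ed., Springer (1999).

\bibitem{Hara08} T.~Hara, Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals, {\it Ann. Probab.\/} 36 (2008).

\bibitem{Hut21} T.~Hutchcroft, Power-law bounds for critical long-range percolation below the upper-critical dimension, {\it Probab. Theory Relat. Fields\/} 181 (2021).

\bibitem{Hut22} T.~Hutchcroft, On the derivation of mean-field percolation critical exponents from the triangle condition, {\it J. Stat. Phys.\/} 189 (2022).

\bibitem{Hut23} T.~Hutchcroft, Transience and anchored isoperimetric dimension of supercritical percolation clusters, {\it Electron. J. Probab.\/} 28 (2023).

\bibitem{KN11} G.~Kozma and A.~Nachmias, Arm exponents in high dimensional percolation, {\it J. Amer. Math. Soc.\/} 24 (2011).

\bibitem{KN24} G.~Kozma and S.~Nitzan, A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality, arXiv:2401.12397.

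\bibitem{New87} C.M.~Newman, Another critical exponent inequality for percolation: $\beta\ge2/\delta$, {\it J. Stat. Phys.\/} 47 (1987).

\bibitem{NS94} C.M.~Newman and D.L.~Stein, Spin-glass model with dimension-dependent ground state multiplicity, {\it Phys. Rev. Lett.\/} 72 (1994).

\bibitem{NS96} C.M.~Newman and D.L.~Stein, Ground-state structure in a highly disordered spin-glass model, {\it J. Stat. Phys.\/} 82 (1996).

\bibitem{NS01} C.M.~Newman and D.L.~Stein, Are there incongruent ground states in 2D Edwards--Anderson spin glasses?, {\it Commun. Math. Phys.\/} 224 (2001).

\bibitem{NS22} C.M.~Newman and D.L.~Stein, Ground state stability and the nature of the spin glass phase, arXiv:2110.11229.

\bibitem{NS26} C.M.~Newman and D.L.~Stein, Absence of $\sigma$-criticality in short-range spin glasses, arXiv:2611.31584.

\bibitem{Pete08} G.~Pete, A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster repulsion, {\it Electron. Commun. Probab.\/} 13 (2008).

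\bibitem{OA26} {\it Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher}, preprint, arXiv:2612.24674.

\bibitem{SS26} {\it Slightly supercritical one-arm for Bernoulli percolation in high dimensions}, preprint, arXiv:2612.24361.

\bibitem{WY26} W.~Wu and S.~Yang, A new proof for $\theta(p_c)=0$, arXiv:2612.32129.

\end{thebibliography}

\end{document}
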